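\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}

\def\Z{\mathbf Z}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\burau}{\operatorname{Burau}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title
  [The kernel of $\operatorname{Burau}(4)\otimes \Z_p$ is free]
  {The kernel of {\boldmath $\operatorname{Burau}(4)\otimes \Z_p$}
   is free and locally convex cocompact}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}
The torsion-free convex cocompact subgroups of Farb and Mosher~\cite{FM}
are the best understood all pseudo-Anosov subgroups of mapping class groups.
They asked whether every finitely generated all pseudo-Anosov subgroup is
convex cocompact, and this has been confirmed for several special
families; see for instance~\cite{KLS,DKL,BBKL}.
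All pseudo-Anosov \emph{normal} subgroups were found by
Whittlesey~\cite{Whi} and by Lee and Song~\cite{LS}.
The examples of Lee and Song are the kernels of $\burau(4)\otimes\Z_p$,
the reduced Burau representation of $B_4$ modulo an integer $p\ge2$.
These kernels are non-trivial for $p=2,3$ by Cooper and
Long~\cite{CL1,CL2} and for $p=5$ by Gibson, Williamson and
Yacobi~\cite{GWY}.

Here we strengthen the theorem of Lee and Song.
For every $p\ge 2$, the kernel of $\burau(4)\otimes\Z_p$ is a free group,
and each of its finitely generated subgroups is convex cocompact.
We also treat an arbitrary number $n$ of strands.
The kernel of $\burau(n)\otimes\Z_p$ has geometric dimension at most
$\lfloor n/2\rfloor-1$, so that it is free for $n=5$ as well,
and each of its non-trivial elements is pseudo-Anosov on a subsurface
with at least four holes.
For $n=4$ the last statement is the theorem of Lee and Song.
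All of this holds over any non-zero commutative ring in place of $\Z_p$,
and for the specialization of $t$ at any non-zero complex number
that is not an algebraic unit.

More was known over $\Z$.
The kernel of $\burau(4)$ lies in the free group
$\ker(B_4\to B_3)$~\cite{Bir}, and Bharathram, Birman and
Brendle~\cite{BBB} have recently announced that it is trivial;
we do not use their result.
Brendle, Childers and Margalit~\cite{BCM} proved that the kernel of
$\burau(n)$ at $t=-1$ has cohomological dimension $\lfloor n/2\rfloor$.
Since that group contains a power of the full twist, this gives our bound
for the cohomological dimension of the integral kernel.
These results do not apply modulo $p$: we check in Section~\ref{sec:ex}
that the kernel modulo $2$ lies in neither of the two groups.
D.~Lee~\cite{DLee} has described the kernel of $\burau(4)\otimes\Z_2$
by means of a normal closure in an HNN extension of $B_4$.
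To our knowledge, its freeness is new even in this case.

The proof uses the contractible complex of Bestvina and
Brady~\cite{Bes,Br01,CMW} associated with the band generators of $B_n$.
In Bestvina's proof of contractibility, a Morse function is read off from
the normal form of a braid.
We read one off from the Burau matrix instead, so that it is invariant
under the kernel.
Its descending links are posets of non-crossing partitions, and they are
either contractible or of small dimension.
For $n=4$ the components of its sublevel sets are moreover convex, and this
shows that finitely generated subgroups of the kernel are undistorted.
The idea of letting the Burau representation act on lattices, that is,
on a Euclidean building, goes back to Cooper and Long~\cite{CL1},
and the band generators were applied to the faithfulness problem by
Calvez and Ito~\cite{CI}.

We do not decide whether $\burau(4)\otimes\Z_p$ is faithful for
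primes $p\ge7$.
The dimension bound is attained for $n=5$, and for $n=4$ with $p=2,3,5$,
but we do not know whether it is optimal for $n\ge6$.
Our convexity argument is special to four strands.

\section{$\ker\burau(4)\otimes\Z_p$ and $\ker\burau(5)\otimes\Z_p$ are free.}
\label{sec:free}
Let $B_n$ be the mapping class group of the $n$-punctured disk,
with its Artin generators $\sigma_1,\dots,\sigma_{n-1}$ and its
exponent sum $e\colon B_n\to\Z$.
A \emph{pseudo-Anosov piece with $k$ holes} of a braid $\beta$ is a subdisk
with $k$ holes that is preserved by a power of $\beta$, and on which this
power is pseudo-Anosov.
Each hole is either a puncture or a deleted disk containing at least two
punctures.
Thus an $n$-braid has a pseudo-Anosov piece with $n$ holes exactly when it
is pseudo-Anosov.

The quotient of $B_4$ by its center is a subgroup of finite index in the
mapping class group of the sphere with five punctures.
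A finitely generated subgroup of this mapping class group is
\emph{convex cocompact} if it has a quasi-convex orbit in Teichm\"uller
space~\cite{FM}, or equivalently if its orbit map to the curve graph is a
quasi-isometric embedding~\cite{KL,Ham}.
We use the same term for a subgroup of $B_4$ that meets the center trivially
and has convex cocompact image.

Throughout, $A$ is a commutative ring and $\tau\in A$ is
\emph{neither a unit nor a zero divisor}. Put $A'=A[\tau^{-1}]$.
The group $B_n$ acts from the left on $(A')^n$, where $\sigma_i$ changes
only two coordinates:
$$
\sigma_i\colon\ (y_i,\,y_{i+1})\longmapsto
\bigl((1-\tau)y_i+\tau y_{i+1},\ y_i\bigr).
$$
The vector $\one=(1,\dots,1)$ is fixed, and the action $\rho$ on
$V=(A')^n/A'\one$ is the reduced Burau representation at $t=\tau$.
In the coordinates $d_i=y_i-y_{i+1}$, written as a column,
it is given for $n=4$ by the matrices of~\cite{LS}.
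Let $K_n=K_n(A,\tau)$ be its kernel.
Since $\det\rho(\beta)=(-\tau)^{e(\beta)}$ and $\tau$ is not a unit of $A$,
the exponent sum vanishes on $K_n$.
In particular $K_n$ meets the center of $B_n$ trivially.

The pair $(\Z_p[t],t)$ gives the kernel of $\burau(n)\otimes\Z_p$,
and $\Z_p$ may be replaced by any non-zero commutative ring.
The pair $(\Z[\tau],\tau)$ gives the specialization at a complex number
$\tau\ne0$ whose inverse is not an algebraic integer.
Reversing the order of the coordinates shows that the kernels at $\tau$ and
at $\tau^{-1}$ are exchanged by the reflection
$\sigma_i\mapsto\sigma_{n-i}^{-1}$.
Hence the two theorems below cover every non-zero complex specialization
other than those at algebraic units.

\begin{theorem}\label{thm:main}
The group $K_4$ is free and all pseudo-Anosov, and every finitely generated
subgroup of $K_4$ is convex cocompact.
In particular this holds for the kernel of $\burau(4)\otimes\Z_p$
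for every $p\ge2$.
\end{theorem}

\begin{theorem}\label{thm:alln}
Let $n\ge3$.
\begin{enumerate}
\item $K_n$ is the fundamental group of an aspherical CW complex of
dimension at most $\lfloor n/2\rfloor-1$.
In particular $K_3$ is trivial, and $K_4$ and $K_5$ are free.
\item Every non-trivial element of $K_n$ has a pseudo-Anosov piece with at
least four holes.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:alln}~(1) in this section,
Theorem~\ref{thm:alln}~(2) in Section~\ref{sec:piece},
and Theorem~\ref{thm:main} in Section~\ref{sec:cc}.

We need the following facts on the band
generators~\cite{BKL,BDM,Br01}. Put
$$
a_{ij}=(\sigma_{j-1}\cdots\sigma_{i+1})\,\sigma_i\,
(\sigma_{j-1}\cdots\sigma_{i+1})^{-1}\quad(i<j),
\qquad \delta=\sigma_{n-1}\cdots\sigma_2\sigma_1 .
$$
The $a_{ij}$ generate a Garside monoid with Garside element $\delta$,
and $\delta^n$ is the full twist.
Place $1,\dots,n$ in this order on a circle.
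A partition $\pi$ of these points is \emph{non-crossing} if the convex hulls
of its blocks are disjoint, and its \emph{rank} $\rk\pi$ is $n$ minus the
number of blocks.
The divisors of $\delta$ in the monoid are elements $s_\pi$ indexed by the
non-crossing partitions.
We have $e(s_\pi)=\rk\pi$, and $s_\pi$ is a left divisor of $s_{\pi'}$
if and only if $\pi$ refines $\pi'$, which we write as $\pi\le\pi'$.
The generator $a_{ij}$ corresponds to the partition of rank one with the
block $\{i,j\}$.
We call $\pi$ \emph{proper} if $1\le\rk\pi\le n-2$.

Let $X$ be the flag complex whose vertices are the cosets
$[g]=g\langle\delta\rangle$, $g\in B_n$, with an edge between $[g]$ and
$[gs_\pi]$ for each proper non-crossing $\pi$.
The group $B_n$ acts on $X$ from the left, and $X$ is
contractible~\cite[Section~3]{CMW}.
A comparison of exponent sums shows that the vertices $[gs_\pi]$ are distinct
and that $[gs_\pi]$ and $[gs_{\pi'}]$ are adjacent only when $\pi$ and $\pi'$
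are comparable.
So the link of $[g]$ is the order complex of the poset of proper
non-crossing partitions.

Let $\Lambda\subset V$ be the image of $A^n$. For a partition $\pi$ define
$$
\Lambda_\pi=\{\,y\in\Lambda\mid y_i-y_j\in\tau A
\text{ whenever $i$ and $j$ lie in the same block of $\pi$}\,\}.
$$
Note that $\tau\Lambda\subset\Lambda_\pi\subset\Lambda$, and that
$\Lambda_\pi=\tau\Lambda$ if $\pi$ has a single block.

\begin{lemma}\label{lem:lattice}
We have $\delta\Lambda=\tau\Lambda$ and $\rho(\delta^n)=\tau^n$.
For every non-crossing partition $\pi$ we have $s_\pi\Lambda=\Lambda_\pi$.
\end{lemma}
\begin{proof}
Applying $\sigma_1,\dots,\sigma_{n-1}$ in turn gives
$$
\delta y=(1-\tau)y_1\one+\tau\,(y_2,\dots,y_n,y_1).
$$
So $\rho(\delta)$ is $\tau$ times a cyclic shift,
which proves the first assertion.
The same formula describes $\sigma_{j-1}\cdots\sigma_{i+1}$ on the
coordinates $i+1,\dots,j$, and it yields
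$$
a_{ij}y=y+(y_i-y_j)\bigl(-\tau\mathbf e_i
+(1-\tau)(\mathbf e_{i+1}+\dots+\mathbf e_{j-1})+\mathbf e_j\bigr),
$$
where $\mathbf e_1,\dots,\mathbf e_n$ is the standard basis.
Hence $a_{ij}\Lambda\subset\Lambda$ and
$(a_{ij}y)_i-(a_{ij}y)_j=-\tau(y_i-y_j)$.
If $i<j$ lie in the same block of $\pi$, then $s_\pi$ is a product of band
generators beginning with $a_{ij}$.
It follows that $s_\pi\Lambda\subset\Lambda_\pi$.

Choose a tree on $\{1,\dots,n\}$ that contains a spanning tree of each block.
The differences $y_i-y_j$ along its edges are coordinates on $\Lambda$, and
$\Lambda_\pi$ is defined by requiring $\rk\pi$ of them to lie in $\tau A$.
Thus $\Lambda_\pi=D\Lambda$ for a linear map $D$ of determinant
$\tau^{\rk\pi}$.
The map $D^{-1}\rho(s_\pi)$ sends $\Lambda$ into itself and has determinant
$\pm1$, so it is an automorphism of $\Lambda$.
\end{proof}

Let $x$ be a vertex of $X$ and consider, for $g\in x$,
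the condition $\Lambda\subset g\Lambda$.
Since $g\delta^m\Lambda=\tau^m g\Lambda$, it holds for $g\delta^m$ when $m$
is sufficiently negative, and it passes from $g$ to $g\delta^{-1}$.
It implies that $\rho(g)^{-1}$ has entries in $A$, and hence, by taking the
determinant, that $e(g)\le0$.
So it fails for $g\delta^m$ when $m$ is large.
Therefore $x$ has a unique representative $g$ with
$$
\Lambda\subset g\Lambda\qquad\text{and}\qquad
\Lambda\not\subset\tau g\Lambda ,
$$
which we call \emph{normalized}.
Define the \emph{height} of $x$ by $h(x)=-e(g)\ge0$,
and write $x_\pi=[gs_\pi]$.

Let $P(x)$ be the partition in which $i$ and $j$ share a block if and only if
$y_i-y_j\in\tau A$ for all $y\in g^{-1}\Lambda$.
It need not be non-crossing.
It has at least two blocks, because $g^{-1}\Lambda\not\subset\tau\Lambda$.
If $\beta\in K_n$, then $\beta g$ is the normalized representative of
$\beta x$, so $h(\beta x)=h(x)$ and $P(\beta x)=P(x)$.

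\begin{lemma}\label{lem:height}
For every proper non-crossing partition $\pi$,
$$
h(x_\pi)=\begin{cases}
h(x)-\rk\pi & \text{if $\pi\le P(x)$,}\\
h(x)-\rk\pi+n-1 & \text{otherwise.}
\end{cases}
$$
\end{lemma}
\begin{proof}
Let $g$ be the normalized representative of $x$.
By Lemma~\ref{lem:lattice}, $\Lambda\subset gs_\pi\Lambda$ if and only if
$g^{-1}\Lambda\subset\Lambda_\pi$, that is, if and only if $\pi\le P(x)$.
In this case $gs_\pi$ is normalized, since $\tau gs_\pi\Lambda$ lies in
$\tau g\Lambda$, which does not contain $\Lambda$.
Otherwise $gs_\pi\delta^{-1}$ is normalized, since
$gs_\pi\delta^{-1}\Lambda=\tau^{-1}g\Lambda_\pi\supset g\Lambda\supset\Lambda$.
\end{proof}

So adjacent vertices have different heights.
The \emph{descending link} $L(x)$, spanned by the neighbors of $x$ of smaller
height, is the order complex of the non-crossing partitions $\pi\le P(x)$ of
positive rank.
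We give the empty complex dimension $-1$.

\begin{lemma}\label{lem:link}
$L(x)$ is contractible or has dimension at most $\lfloor n/2\rfloor-2$.
\end{lemma}
\begin{proof}
Suppose that two points $i,j$ that are adjacent on the circle lie in the same
block of $P(x)$.
For a vertex $\pi$ of $L(x)$, let $f(\pi)$ be obtained by merging the blocks
of $i$ and $j$.
This partition refines $P(x)$, and it is non-crossing because $i$ and $j$ are
adjacent.
The map $f$ preserves the order, and $\pi\le f(\pi)\ge\pi_0$,
where $\pi_0$ is the partition of rank one with the block $\{i,j\}$.
Comparable order-preserving maps are homotopic, so $L(x)$ is contractible.

Now suppose that there are no such points, and let $\pi$ be a vertex of
$L(x)$.
The convex hulls of the blocks of $\pi$ cut the round disk into $\rk\pi+1$
regions.
The $n$ points cut the circle into $n$ arcs, and each region meets the circle
in at least one of these arcs.
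If a region met it in only one, the ends of that arc would lie in the same
block, which is excluded.
Hence $2(\rk\pi+1)\le n$.
A chain in $L(x)$ therefore has at most $\lfloor n/2\rfloor-1$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alln}~(1)]
An element of $K_n$ that preserves a simplex of $X$ fixes its vertices,
since they have different heights.
It is then conjugate to a power of $\delta$ and has exponent sum zero,
so it is trivial.
Thus $K_n$ acts freely on $X$, and $K_n\backslash X$ is aspherical with
fundamental group $K_n$.

Let $X_m$ be the full subcomplex spanned by the vertices of height at most
$m$, and put $Y_m=K_n\backslash X_m$ and $d=\lfloor n/2\rfloor-1$.
Then $Y_{-1}$ is empty, and $Y_m$ is obtained from $Y_{m-1}$ by attaching a
cone over $L(x)$ for each orbit of vertices $x$ of height $m$,
as in~\cite{BB}.
Attaching a cone over a contractible complex does not change the homotopy
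type, and by Lemma~\ref{lem:link} the other cones have dimension at most $d$.
We omit the cones of the first kind and attach the others along cellular
approximations of their attaching maps.
By induction this gives CW complexes $Y'_0\subset Y'_1\subset\cdots$ of
dimension at most $d$, with compatible homotopy equivalences $Y_m\to Y'_m$.
Their union is homotopy equivalent to $K_n\backslash X$.
\end{proof}

\section{Braids in $\ker\burau(n)\otimes\Z_p$ have a pseudo-Anosov piece
with at least four holes.}\label{sec:piece}
The following lemma extends the ping-pong arguments of~\cite{LS} to three
cables of arbitrary widths.

\begin{lemma}\label{lem:pingpong}
Let $F$ be a field with a valuation $v$, and let $t_1,t_2,t_3$ be non-zero
elements of positive valuation. Then the linear maps
\begin{align*}
M_1(d_1,d_2)&=\bigl(t_1t_2d_1,\ d_2+(1-t_1)d_1\bigr),\\
M_2(d_1,d_2)&=\bigl(d_1+t_2(1-t_3)d_2,\ t_2t_3d_2\bigr)
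\end{align*}
freely generate a free subgroup of $PGL_2(F)$.
\end{lemma}
\begin{proof}
Use the coordinates $z=d_2/d_1$ and $w=1/z$ on the projective line,
with $v(0)=\infty$ and $v(\infty)=-\infty$. Put $c=v(t_2)>0$ and
$$
z_0=-\frac{1-t_1}{1-t_1t_2},\qquad w_0=-\frac{t_2(1-t_3)}{1-t_2t_3},
$$
so that $v(z_0)=0$ and $v(w_0)=c$.
Then $M_1$ divides $z-z_0$ by $t_1t_2$, and $M_2$ divides $w-w_0$ by $t_2t_3$.
Consider the sets
$$
U_1=\{\,v(z-z_0)\notin[-c,0]\,\},\qquad
U_2=\{\,v(w-w_0)\notin[0,c]\,\}.
$$
On $U_1$ we have $v(z)=0$ or $v(z)<-c$, and on $U_2$ we have $v(z)=-c$ or
$v(z)>0$. So the two sets are disjoint.
Since $v(t_1t_2)>c$ and $v(t_2t_3)>c$, every non-zero power of $M_i$ maps the
complement of $U_i$ into $U_i$.
The ping-pong lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alln}~(2)]
Choose a maximal ideal $\mathfrak m$ of $A$ containing $\tau$,
and a minimal prime $\mathfrak p\subset\mathfrak m$.
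A minimal prime consists of zero divisors, so $\tau\notin\mathfrak p$.
The field of fractions $F$ of $A/\mathfrak p$ has a valuation ring dominating
$(A/\mathfrak p)_{\mathfrak m}$, and the image of $\tau$ is non-zero and has
positive valuation.
Passing from $A'$ to $F$ can only enlarge the kernel.
So we work over $F$, and we argue by induction on $n$,
starting from the trivial group $B_1$.

Let $\beta\in K_n$ be non-trivial.
As $B_n$ is torsion-free, we may replace $\beta$ by a conjugate of a positive
power.
By the Nielsen--Thurston classification, applied with the outermost curves of
a reduction system, we may then assume that
$$
\beta=\hat\gamma\,\beta_1\cdots\beta_k,\qquad k\ge2 .
$$
Here the strands are divided into $k$ consecutive groups of sizes
$m_1,\dots,m_k\ge1$, and $\beta_j$ is a braid on the $j$-th group.
The braid $\hat\gamma$ is obtained from a pure $k$-braid $\gamma$ by replacing
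the $j$-th strand by $m_j$ parallel strands, and $\gamma$ is either
pseudo-Anosov or a power of the full twist.
If $\gamma$ is pseudo-Anosov and $k\ge4$, we have found the required piece.
We claim that $\gamma=1$ in all other cases.

Let $W\subset V$ consist of the classes of vectors that are constant on each
group. It has dimension $k-1\ge1$.
Each $\beta_j$ acts trivially on $W$, and hence so does $\hat\gamma$.
If $\gamma$ is the $l$-th power of the full twist, then $\hat\gamma$ differs
from $\delta^{nl}$ by braids on the groups.
It therefore acts on $W$ as $\tau^{nl}$, and $l=0$.

There remains the case $k=3$. Put $t_j=\tau^{m_j}$.
When a group of $m$ strands with the constant value $a$ crosses positively a
group on its right with the constant value $b$, the pair of values $(a,b)$
becomes $(a+\tau^m(b-a),\,a)$.
Take as coordinates $d_1,d_2$ on $W$ the differences of the values on
consecutive groups.
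Applying this rule twice, we see that the cablings of $\sigma_1^2$ and
$\sigma_2^2$ act on $W$ as the maps $M_1$ and $M_2$ of
Lemma~\ref{lem:pingpong}.
The pure 3-braid $\gamma$ is the product of a reduced word $u$ in
$\sigma_1^2,\sigma_2^2$ and the $l$-th power of the full twist, for some $l$.
Then $u(M_1,M_2)$ is the scalar $\tau^{-nl}$.
By the lemma $u$ is empty, and so $l=0$. This proves the claim.

Thus $\beta=\beta_1\cdots\beta_k$.
For every $y\in F^n$ the vector $\beta y-y$ is constant, and on the $j$-th
group it agrees with $\beta_jy-y$. Hence $\beta_j\in K_{m_j}$.
Some $\beta_j$ is non-trivial, and $m_j<n$.
By induction $\beta_j$ has a pseudo-Anosov piece with at least four holes,
and this is also a piece of $\beta$.
\end{proof}

\section{Finitely generated subgroups of $\ker\burau(4)\otimes\Z_p$
are convex cocompact.}\label{sec:cc}
In this section $n=4$, so that $X$ has dimension two.
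The link of a vertex is the incidence graph of the non-crossing partitions of
ranks one and two.
It is bipartite, and it has no 4-cycle because the non-crossing partitions form
a lattice.
So $X$ is a CAT(0) space when its triangles are made equilateral of side
one~\cite{Br00}.
It is locally finite, and $B_4$ modulo its center acts on it properly and
cocompactly.

Extend $h$ affinely over each simplex.
A triangle with top vertex $x$ has the form $(x,x_\pi,x_{\pi'})$ with
$\pi<\pi'\le P(x)$.
By Lemma~\ref{lem:height} its vertices have heights $h(x)$, $h(x)-1$ and
$h(x)-2$.
Since $\pi'$ has two blocks and $P(x)$ has at least two, we have
\begin{equation}\label{eq:unique}
\pi'=P(x).
\end{equation}

\begin{lemma}\label{lem:convex}
If $r>0$ is not an integer, then each component of
$\{\,q\in X\mid h(q)\le r\,\}$ is convex.
\end{lemma}
\begin{proof}
We first show that $h$ is convex near every point that is not a vertex.
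This is clear inside a triangle.
For an edge $E$ and a triangle $T\supset E$, let $s_T$ be the derivative of
$h$ along the unit normal to $E$ that points into $T$.
Near an interior point of $E$, every geodesic lies in the union of two such
triangles.
So it suffices to prove that $s_T+s_{T'}\ge0$ whenever $T\ne T'$.

If the heights of the ends of $E$ differ by two, then the third vertex of $T$
has the height of the midpoint of $E$, and $s_T=0$.
If they differ by one, then $s_T=\pm\sqrt3$, and the sign is negative exactly
when the third vertex is lower than both ends of $E$.
By \eqref{eq:unique} that vertex is then $x_{P(x)}$, where $x$ is the upper
end of $E$.
Hence $s_T<0$ for at most one $T$, and the inequality follows.

The level set $\{h=r\}$ contains no vertex, so each component of
$\{h\le r\}$ is locally convex.
A closed, connected, locally convex subset of a complete CAT(0) space is
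convex; this follows from \cite[Proposition~II.4.14]{BH}, applied to the
inclusion.
\end{proof}

\begin{lemma}\label{lem:tree}
The 1-skeleton of $X$ contains a $K_4$-invariant spanning tree $\mathcal T$
such that
$$
d_{\mathcal T}(x,x')\le\max\{h(x),h(x')\}
$$
for all vertices $x,x'$ that are adjacent in $X$.
\end{lemma}
\begin{proof}
Let $\mathcal T$ consist of all vertices, together with the edges $[x,x_\pi]$
for which $\pi$ is maximal among the non-crossing partitions of positive rank
that refine $P(x)$.
This graph is $K_4$-invariant.

Consider the cells whose top vertex is $x$.
Unless $P(x)$ is non-crossing of rank two, \eqref{eq:unique} shows that there
is no triangle among them, and all the edges among them belong to $\mathcal T$.
If $P=P(x)$ is non-crossing of rank two, then $[x,x_P]$ belongs to
$\mathcal T$.
The remaining cells come in pairs, formed by the edge $[x,x_\pi]$ and the
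triangle $(x,x_\pi,x_P)$ for each $\pi<P$ of rank one.
So $\mathcal T\cup X_m$ deformation retracts to $\mathcal T\cup X_{m-1}$ for
every $m\ge0$.
Hence $\mathcal T$ is homotopy equivalent to $X$, and it is a tree.

We prove the inequality by induction on the height of the upper vertex.
It holds for the edges of $\mathcal T$, because heights are non-negative and
adjacent vertices have different heights.
For an edge $[x,x_\pi]$ of the remaining kind,
$$
d_{\mathcal T}(x,x_\pi)\le 1+d_{\mathcal T}(x_P,x_\pi)\le 1+h(x_\pi)=h(x).
\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:alln}, $K_4$ is free and all pseudo-Anosov.
Bestvina, Bromberg, Kent and Leininger~\cite{BBKL} proved that a finitely
generated subgroup of a mapping class group is convex cocompact if it is
undistorted and all of its elements of infinite order are pseudo-Anosov.
So let $G\subset K_4$ be generated by a finite set $S$.
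It is enough to bound the word length $|\gamma|_S$ of $\gamma\in G$ by a
linear function of $d_X(x,\gamma x)$, where $x$ is a fixed vertex.

Choose a non-integer $r$ that exceeds the values of $h$ on the geodesics from
$x$ to $sx$ for all $s\in S$.
Since $h$ is $G$-invariant, the orbit $Gx$ lies in one component of
$\{h\le r\}$.
By Lemma~\ref{lem:convex}, $h\le r$ along the geodesic from $x$ to $\gamma x$.

Divide this geodesic into at most $d_X(x,\gamma x)+1$ segments of length at
most one, and replace each division point by a vertex of the smallest simplex
containing it.
These vertices have height at most $r+2$, and consecutive ones are at distance
at most three.
Hence consecutive ones are joined by edge paths of length at most $c$,
where $c$ depends only on $X$.
The vertices of these paths have height at most $r+2+2c$.
Lemma~\ref{lem:tree} now gives
$$
d_{\mathcal T}(x,\gamma x)\le c\,(r+2+2c)\,\bigl(d_X(x,\gamma x)+1\bigr).
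$$

The $G$-translates of the paths in $\mathcal T$ from $x$ to $sx$, for $s\in S$,
form a subtree on which $G$ acts freely and cocompactly.
So $|\gamma|_S$ is bounded by a linear function of
$d_{\mathcal T}(x,\gamma x)$, and the required bound follows.
\end{proof}

\section{Non-trivial kernels}\label{sec:ex}
Church and Farb~\cite{CF} showed that the integral Burau kernel is not
finitely generated for $n\ge6$.
For four and five strands, Theorem~\ref{thm:alln} determines the isomorphism
type of $K_n$ whenever it is non-trivial.

\begin{corollary}
For every pair $(A,\tau)$, the group $K_5$ is free of countably infinite rank,
and $K_4$ is either trivial or free of countably infinite rank.
The second alternative holds for $\burau(4)\otimes\Z_p$ when $p=2,3,5$.
\end{corollary}
\begin{proof}
The group $K_5$ contains the kernel of $\burau(5)$ over $\Z$, which is
non-trivial by Bigelow~\cite{Big}.
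The cases $p=2,3,5$ of $K_4$ are non-trivial by~\cite{CL1,CL2,GWY}.

Suppose that $K_n$ is free of finite positive rank.
The full twists on the first $2,3,\dots,n$ strands generate a group
$Q\cong\Z^{n-1}$.
Its elements have no pseudo-Anosov pieces, so $Q\cap K_n=1$ by
Theorem~\ref{thm:alln}~(2).
An extension of duality groups is a duality group, and the dimensions
add~\cite{BE}.
Hence $K_n\rtimes Q$ has cohomological dimension $n$.
This is impossible, since $B_n$ has cohomological dimension $n-1$.
\end{proof}

The braids
$\alpha_k=(\sigma_1^{-1}\sigma_2^k\sigma_1\sigma_3\sigma_2^{-k}\sigma_3^{-1})^4$,
$k\ne0$, lie in the kernel of $\burau(4)\otimes\Z_2$;
see~\cite{CL1} and \cite[Section~3]{LS}.
Consider the homomorphism $B_4\to SL_2(\Z)$ given by
$$
\sigma_1,\sigma_3\longmapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\sigma_2\longmapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
$$
It factors through $B_4\to B_3$, and it is a subquotient of $\burau(4)$ at
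$t=-1$.
It sends $\alpha_k$ to the fourth power of a matrix of trace $2+4k^2$,
which has infinite order.
So $\alpha_k$ lies neither in $\ker(B_4\to B_3)$ nor in the kernel at $t=-1$,
as was stated in the introduction.

Finally, adding trivial strands to an element of the kernel of
$\burau(m)\otimes\Z_p$ gives an element of the kernel of
$\burau(n)\otimes\Z_p$.
Indeed, the functional $\sum_i t^{i-1}y_i$ is invariant, and its value on
$\one$ is not a zero divisor, so the reduced and unreduced representations
have the same kernel.
Therefore, for $p=2,3,5$ and every $n\ge4$, the number four in
Theorem~\ref{thm:alln}~(2) cannot be increased.
Placing elements of the kernel side by side also gives free abelian subgroups
of rank $\lfloor n/5\rfloor$ for every $p$, and of rank $\lfloor n/4\rfloor$
for $p=2,3,5$.
So the dimension of the kernel of $\burau(n)\otimes\Z_p$ does grow linearly
with $n$.

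\end{document}
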